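\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}{Question}[section]
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Ding}{Ding}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\renewcommand{\L}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ENA}{E^{\mathrm{NA}}}
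\newcommand{\JNA}{J^{\mathrm{NA}}}
\newcommand{\Xs}{\mathcal X^{\mathrm{sp}}}

\title[Special test configurations without the foliated MMP]
{Special test configurations of adjoint Fano foliated structures without the foliated MMP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Papazachariou's reduction to special test configurations for adjoint Fano foliated structures. The same argument gives the equivalence of K-stability with Ding stability, and the valuative criterion. We obtain the special test configuration directly from a basis type divisor, and we use a fibre product argument to replace the foliation by an ordinary boundary. The minimal model programme for foliations is not used.
\end{abstract}

\maketitle

\section{Introduction}

Much of the algebraic theory of K-stability rests on the theorem of Li and Xu \cite{LX14} that a Fano variety need only be tested against special test configurations. In particular, it led to the valuative criterion of Fujita and Li \cite{Fuj19,Li17}.

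Recently, Papazachariou \cite{Pap26a} extended these results to adjoint Fano foliated structures. These are triples $(X,\F,t)$, with $\F$ an algebraically integrable foliation on a normal projective variety $X$, for which
\[
L:=-K^{[t]}_{X,\F}=-(1-t)K_X-tK_\F
\]
is ample. The proof follows Li and Xu. A given test configuration is modified by base changes, a qdlt modification and two runs of the adjoint foliated MMP of \cite{CHL24,CHL25}. The Donaldson--Futaki invariant is followed through every step, and then the Ding invariant is. A further limiting argument with flag ideals gives the valuative criterion. This raises the following question.

\begin{question}
Can one reduce to special test configurations without the MMP for foliations?
\end{question}

We show that one can, and that the proof becomes much shorter. As in \cite[Theorem 6.9]{Pap26a}, we fix $t\in[0,1)\cap\Q$.

\begin{theorem}\label{thm:main}
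Let $(X,\F,t)$ be an adjoint Fano foliated structure which is klt, or is lc with $X$ potentially klt. Let $\X$ be a normal $\F$-compatible test configuration and let $\delta\in[0,1]$. Then there is an $\F$-compatible special test configuration $\Xs$ such that
\[
\DF^{[t]}(\Xs)-\delta\JNA(\Xs)\le \Ding^{[t]}(\X)-\delta\JNA(\X)\le \DF^{[t]}(\X)-\delta\JNA(\X).
\]
If $(X,\F,t)$ is klt, then $\Xs$ is also $t$-special.
\end{theorem}

The case $\delta=0$ is the reduction theorem \cite[Theorems 1.2 and 6.9]{Pap26a}, with base change factor $m=1$. As there, $\Xs$ is allowed to be trivial. The proof also gives \cite[Corollary 7.10 and Theorem 7.14]{Pap26a}.

\begin{theorem}\label{thm:equiv}
For $(X,\F,t)$ and $\delta$ as above, the following are equivalent:
\begin{enumerate}
\item $\DF^{[t]}\ge\delta\JNA$ on all normal $\F$-compatible test configurations;
\item $\Ding^{[t]}\ge\delta\JNA$ on all normal $\F$-compatible test configurations;
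\item $\beta^{[t]}(E)\ge\delta j(E)$ for all prime divisors $E$ over $X$;
\item $\beta^{[t]}(E)\ge\delta j(E)$ for all $\F$-dreamy prime divisors $E$ over $X$;
\item $\DF^{[t]}\ge\delta\JNA$ on all $\F$-compatible special test configurations.
\end{enumerate}
\end{theorem}

The condition on singularities is the standing assumption of \cite[\S5]{Pap26a}, although it is not repeated in the theorems there. Some such condition is necessary: the cone over a smooth plane cubic, with $\F=T_X$, has no special test configuration at all. For $t>0$ and a structure that is not klt, conditions (1)--(3) all fail, by \cite[Theorems 1.1 and 1.2]{Pap26b} and Proposition \ref{prop:lower}. We will not use this.

The proof has three steps, none of which modifies $\X$. First, an intersection computation shows that if $\Ding^{[t]}(\X)<\delta\JNA(\X)$, then some divisor satisfies $\beta^{[t]}<\delta j$. Second, we perturb a basis type divisor to find such a divisor $E$ which is the only lc place of a member of $|L|_\Q$. Third, we construct an \emph{ordinary} klt pair $(X,\Delta)$ with
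\[
K_X+\Delta\sim_\Q K^{[t]}_{X,\F},\qquad A_{X,\Delta}(E)=A^{[t]}_{X,\F}(E),
\]
for which $E$ is still such an lc place. One application of \cite{BCHM10} then shows that $E$ induces a test configuration, and an explicit inequality shows that it is special.

The first two steps adapt known arguments for Fano varieties. The first comes from \cite{Ber16,BHJ17,BBJ21}. The second combines basis type divisors \cite{FO18,BJ20} with tie-breaking, in the manner of \cite{BLX22,BLZ22} and of Zhuang's description of special divisors in \cite[Chapter 4]{Xu25}. The third step is the new ingredient, and it is what removes the foliated MMP. It uses Viehweg's fibre product trick \cite{Vie83}, together with vanishing and regularity as in \cite{Kol86}. The closest earlier statements we know are \cite[Theorem C]{CHL25}, where the foliated MMP is used to show that $X$ is of Fano type, and \cite{ST26}, where tangency divisors replace rank one foliations on toroidal varieties by boundaries.

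Apart from standard facts on test configurations, we use weak toroidalisation, Kawamata--Viehweg vanishing, an estimate of Blum--Jonsson, and \cite{BCHM10}. No result of \cite{Pap26a,CHL24,CHL25} is used.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains the definitions, the results we quote, and two lemmas on mixed log discrepancies. Section \ref{sec:val} expresses the invariants of a test configuration through valuations. We construct $\Delta$ in Section \ref{sec:pair} and $E$ in Section \ref{sec:special}. The two theorems are proved in Section \ref{sec:reduction}.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb C$, and divisors have rational coefficients. Throughout, $X$ is a normal projective variety of dimension $n\ge1$, $L$ is an ample $\Q$-Cartier divisor, and $V=L^n$. We write $|L|_\Q$ for the set of effective divisors $\Q$-linearly equivalent to $L$. We call $X$ \emph{potentially klt} if $(X,\Delta)$ is klt for some $\Delta\ge0$.

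\subsection{Valuations and basis type divisors}
By a \emph{valuation} we mean $w=c\ord_E$, where $E$ is a prime divisor over $X$ and $c\in\Q_{\ge0}$. It is \emph{divisorial} if $c>0$. The trivial valuation is denoted by $0$.

For $m$ sufficiently divisible, put $V_m=H^0(X,mL)$. An \emph{$m$-basis type divisor} is $\frac1{mN}\sum_i\{s_i=0\}$, where $s_1,\dots,s_N$ is a basis of $V_m$. Let $S_m(w)$ be the maximum of $w$ on such divisors; it is attained on any basis adapted to the filtration defined by $w$. Put
\[
S(w)=\lim_m S_m(w),\qquad T(w)=\sup_{C\in|L|_\Q}w(C),\qquad j=T-S,\qquad S^\delta=(1-\delta)S+\delta T.
\]
Here $S$ and $T$ are the usual invariants \cite{BJ20}, and $0<S\le T$ on divisorial valuations. The next statement is \cite[Corollary 2.10]{BJ20}, applied on a resolution of $X$.

\begin{theorem}\label{thm:BJ}
Let $\theta>1$. If $m$ is sufficiently large and divisible, then $S_m(w)<\theta S(w)$ for all divisorial $w$.
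\end{theorem}

A prime divisor $E$ over $X$ is \emph{dreamy} if $\bigoplus_{m,\lambda\ge0}\{s\in V_m:\ord_E(s)\ge\lambda\}$ is finitely generated.

\begin{theorem}[\cite{BCHM10}]\label{thm:BCHM}
If $(X,\Delta)$ is klt, $-(K_X+\Delta)$ is ample and $A_{X,\Delta}(E)<1$, then $E$ is dreamy.
\end{theorem}

Indeed, \cite[Corollary 1.4.3]{BCHM10} gives a $\Q$-factorial model which contains $E$ and has no other exceptional divisor. The crepant pair on it is klt, with effective boundary and nef and big anti-log canonical divisor. So the model is of Fano type, and it is a Mori dream space by \cite[Corollary 1.3.2]{BCHM10}.

\subsection{Foliations and mixed log discrepancies}
It is convenient to allow a boundary $B\ge 0$. We write $\fA=(X,\F,B,t)$ and assume that $K_\fA=(1-t)K_X+tK_\F+B$ is $\Q$-Cartier. For a prime divisor $E$ on a normal birational model $\pi\colon Y\to X$, set
\[
A_\fA(E)=\coeff_E\bigl((1-t)K_Y+tK_{\F_Y}-\pi^*K_\fA\bigr)+(1-t)+t\varepsilon(E).
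\]
Here $\varepsilon(E)=0$ if $E$ is invariant under the foliation, and $\varepsilon(E)=1$ otherwise. Note that $E$ is invariant if a nonzero rational first integral vanishes along it.

We extend $A_\fA$ homogeneously to valuations, and we use the same formula when $B$ is not effective. We call $\fA$ \emph{lc} (respectively \emph{klt}) if $A_\fA(E)\ge0$ (respectively $>0$) for all $E$, and \emph{Fano} if $-K_\fA$ is ample. In the Fano case we take $L=-K_\fA$. For $t=0$ we recover the pair $(X,B)$. For $B=0$ we recover $A^{[t]}_{X,\F}$, and we put $\beta^{[t]}=A^{[t]}_{X,\F}-S$. Thus
\[
\beta^{[t]}-\delta j=A^{[t]}_{X,\F}-S^\delta .
\]

Let $r$ be the rank of $\F$. Fix a nonzero rational section $\eta$ of $\det T_\F^\vee$, and use it to define $K_{\F_Y}$ on every model. At the generic point of $E$, the module $T_{\F_Y}\cap T_Y(-\log E)$ has colength $\varepsilon(E)$ in $T_{\F_Y}$ and is saturated in $T_Y(-\log E)$. So restriction to $\F$ maps $\Omega_Y^r(\log E)$ onto $\cO_Y(K_{\F_Y}+\varepsilon(E)E)$ there. Define
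\[
\ell(w)=\max_{h_1,\dots,h_r}\ w\left(\frac{\eta}{(d\log h_1\wedge\dots\wedge d\log h_r)|_\F}\right),
\]
where the $h_i$ run over the rational functions giving a nonzero denominator. The generic stalk of $\Omega_Y(\log E)$ along $E$ is generated by the forms $d\log h$. Hence
\[
\ell(\ord_E)=\coeff_EK_{\F_Y}+\varepsilon(E),
\]
and the maximum is attained within any family of functions whose $d\log$'s generate that stalk. For any simple normal crossing (snc) pair $(Y,D)$, with $Y$ a model over $X$, we therefore have
\begin{equation}\label{eq:A}
A_\fA(w)=(1-t)\bigl(A_{Y,D}(w)+w(K_Y+D)\bigr)+t\,\ell(w)-w(K_\fA).
\end{equation}

Let $\tau$ be the coordinate on $\A^1$. Give $X\times\A^1$ the product foliation, which annihilates $\tau$, and the boundary $B\times\A^1+(1-t)X\times\{0\}$. Let $\hat A$ be the mixed log discrepancy of this structure.

\begin{lemma}\label{lem:product}
Let $u$ be a divisorial valuation over $X\times\A^1$, and let $w$ be its restriction to $K(X)$. Then $\hat A(u)\ge A_\fA(w)$, with equality if and only if
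\begin{equation}\label{eq:gauss}
u\Bigl(\sum f_i\tau^i\Bigr)=\min_i\{w(f_i)+i\,u(\tau)\}\qquad\text{for all }f_i\in K(X).
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Lemma 4.1]{BHJ17}, $w$ is divisorial or trivial. Choose a smooth model $Y$ on which $w$ is given by a smooth divisor $E$; take $E=0$ if $w=0$. Put $D'=E\times\A^1+Y\times\{0\}$. Using the same $\eta$ on the product, \eqref{eq:A} gives
\[
\hat A(u)-A_\fA(w)=(1-t)A_{Y\times\A^1,D'}(u)+t\bigl(\ell(u)-\ell(w)\bigr).
\]
The second term is nonnegative, since $\ell(u)$ is a maximum over more functions. The first is nonnegative, and it vanishes exactly when $u$ is monomial with respect to $D'$, which is condition \eqref{eq:gauss}. In that case the logarithmic forms along $u$ are generated by $\Omega_Y(\log E)$ and $d\log\tau$. Since $d\log\tau$ vanishes on the foliation, $\ell(u)=\ell(w)$.
\end{proof}

We write $\tilde w$ for the valuation \eqref{eq:gauss} with $\tilde w(\tau)=1$.

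\subsection{Toroidal models}
Let $f\colon(Y,D)\to(Z,\Sigma)$ be a surjective morphism of smooth projective varieties with reduced snc divisors, and let $q=\dim Z$. It is \emph{toroidal} if near each point of $Y$ and its image there are analytic coordinates $y_i$ and $z_a$, not necessarily vanishing at those points, such that
\[
D=\{y_1\cdots y_n=0\},\qquad \Sigma=\{z_1\cdots z_q=0\},\qquad z_a=\prod\nolimits_i y_i^{m_{ai}}.
\]
The integer matrix $(m_{ai})$ has rank $q$. So units can be absorbed into the $y_i$, and the coordinates $z_a$ may be prescribed in advance. The coordinate defining a horizontal component of $D$ occurs in none of the monomials. Superscripts $h$ and $v$ denote horizontal and vertical parts. We fix a divisor $K_Z$ and put
\[
\kappa=f^*(K_Z+\Sigma).
\]

Weak toroidalisation \cite[Theorem 2.1]{AK00}, \cite[Theorem 1.1]{ADK13} says that a surjective morphism of projective varieties becomes toroidal after projective birational modifications of its source and target. Moreover, $D$ can be taken to contain the exceptional locus and the preimage of a given proper closed subset.

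A \emph{toroidal model} of $\fA$ consists of a birational morphism $\pi\colon Y\to X$ and a toroidal morphism $f\colon (Y,D)\to(Z,\Sigma)$ inducing $\F_Y$, such that:
\begin{itemize}
\item $D=\sum D_i$ contains the $\pi$-exceptional divisors and the strict transform of $B$;
\item $\pi^*L-G_0$ is ample for some effective $G_0$ with support $D$.
\end{itemize}
Such models exist, with any finitely many given prime divisors over $X$ among the $D_i$. To see this, take a smooth model $Y'$ which contains these divisors and on which $\F$ is induced by a morphism. Write the pullback of $L$ as an ample plus an effective divisor. Now toroidalise, so that $D$ contains the preimages of this effective divisor, of the given divisors, of $B$, and of the exceptional locus of $Y'\to X$. Since $Y'$ is smooth, some effective exceptional divisor of $Y\to Y'$ is relatively anti-ample. Together with openness of ampleness, this gives $G_0$.

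The next lemma is essentially the log canonicity of toroidal foliations; compare \cite[\S3]{ACSS21}.

\begin{lemma}\label{lem:toroidal}
On a toroidal model we have
\begin{equation}\label{eq:class}
K_Y+D-t\kappa\sim_\Q\pi^*K_\fA+\sum A_\fA(D_i)D_i .
\end{equation}
Moreover, every valuation $w$ satisfies
\[
A_\fA(w)\ge A^\flat(w):=(1-t)A_{Y,D}(w)+\sum A_\fA(D_i)\,w(D_i).
\]
\end{lemma}

\begin{proof}
By the local form of $f$, the non-invariant components of $D$ are the horizontal ones. So, by the definition of $A_\fA$,
\begin{equation}\label{eq:def}
(1-t)(K_Y+D)+t(K_{\F_Y}+D^h)=\pi^*K_\fA+\sum A_\fA(D_i)D_i .
\end{equation}
The local form also shows that $\Omega_Y(\log D)/f^*\Omega_Z(\log\Sigma)$ is locally free. It is therefore the restriction of $\Omega_Y(\log D)$ to the foliation. Comparing in codimension one, its determinant is $\cO_Y(K_{\F_Y}+D^h)$. Thus $K_{\F_Y}+D^h\sim K_Y+D-\kappa$, which gives \eqref{eq:class}.

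Near the centre of $w$, this determinant is generated by some $d\log h_1\wedge\dots\wedge d\log h_r$. Hence $\ell(w)\ge w(K_{\F_Y}+D^h)$. The inequality now follows from \eqref{eq:A} and \eqref{eq:def}.
\end{proof}

\subsection{Test configurations and K-stability}
Let $\fA$ be Fano, and let $(\X,\L)\to\A^1$ be a normal ample test configuration of $(X,L)$, with compactification $(\bar\X,\bar\L)\to\PP^1$. The product foliation has a unique saturated extension $\F_\X\subset T_{\X/\A^1}$. It is equivariant and algebraically integrable, since both properties can be checked on a dense open set. So every normal test configuration is $\F$-compatible in exactly one way, and $\F$-dreamy means the same as dreamy.

Let $B_\X$ be the closure of $B\times(\A^1\setminus\{0\})$, and put
\[
\fA_\X=(\X,\F_\X,B_\X+(1-t)\X_0,t),\qquad K^{[t]}_{\bar\X/\PP^1}=(1-t)K_{\bar\X/\PP^1}+tK_{\F_{\bar\X}}.
\]
Let $\cD$ be the unique divisor supported on $\X_0$ with $K^{[t]}_{\bar\X/\PP^1}+B_{\bar\X}+\cD\sim_\Q-\bar\L$. We write $\fA_\X+\cD$ for $\fA_\X$ with $\cD$ added to its boundary. Put $\ENA=\bar\L^{n+1}/((n+1)V)$. For $B=0$, the invariants of \cite{Pap26a} are
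\begin{align*}
\DF^{[t]}(\X)&=\frac1V\Bigl(\frac n{n+1}\bar\L^{n+1}+K^{[t]}_{\bar\X/\PP^1}\cdot\bar\L^n\Bigr)=-\frac{\cD\cdot\bar\L^n}V-\ENA,\\
\Ding^{[t]}(\X)&=\inf_{u(\tau)=1}A_{\fA_\X+\cD}(u)-\ENA,\qquad\qquad
\JNA(\X)=\frac{\bar\L\cdot L^n}V-\ENA.
\end{align*}
The last intersection number is computed on the normalised graph of $\bar\X\dashrightarrow X\times\PP^1$. The constant $-(1-t)$ in \cite[Definition 7.2]{Pap26a} is accounted for by the boundary $(1-t)\X_0$.

\begin{definition}
We say that $\X$ is \emph{special for $\fA$} if $\X_0$ is integral and $A_{\fA_\X}(E)>0$ for every prime divisor $E\ne\X_0$ over $\X$. (Integrality makes $\cD$ a multiple of $\X_0$, so that $K_{\fA_\X}\sim_{\Q,\A^1}-\L$.) It is \emph{$t$-special} if it is special for $(X,\F,0,t)$, as in \cite[Definition 3.5]{Pap26a}. It is \emph{special} if $\X_0$ is integral and $(\X,\X_0+\Delta_\X)$ is plt for some $\Delta\ge0$ on $X$.
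\end{definition}

\begin{remark}
The auxiliary $\Delta$ appears only because, here as in \cite{Pap26a}, $K_\X$ is not known to be $\Q$-Cartier. Whenever it is, $(\X,\X_0)$ is itself plt.
\end{remark}

\section{Valuative invariants and test configurations}\label{sec:val}

Let $\fA$ be Fano, write $A=A_\fA$, and let $(\X,\L)$ be a normal ample test configuration. We use two standard facts \cite[\S\S2--4 and Lemma 7.3]{BHJ17}.
\begin{itemize}
\item If $\X_0=\sum b_iE_i$, then $\ord_{E_i}=b_i\tilde v_i$ for valuations $v_i$ on $X$.
\item Let $\mathcal G^\lambda V_m=\{s\in V_m:\tau^{-\lambda}s\in H^0(\X,m\L)\}$. The mean of the jumping numbers of this filtration, divided by $m$, tends to $\ENA$.
\end{itemize}

On the normalised graph write $\bar\L=L+\Phi$, with $\Phi$ supported over $0$, and put $\varphi(w)=\tilde w(\Phi)$. For $m$ sufficiently divisible, the sections $\tau^{-\lambda}s$ above generate $m\L$. So if $u(\tau)=1$ and $u$ restricts to $w$, then
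\begin{equation}\label{eq:phi}
u(\Phi)=\frac1m\max\{\lambda-w(s):0\ne s\in\mathcal G^\lambda V_m\}=\varphi(w).
\end{equation}
The only component over $0$ that dominates $X$ is $X\times\{0\}$, so $\JNA=\varphi(0)-\ENA$.

With compatible canonical divisors, $K^{[t]}_{\bar\X/\PP^1}+B_{\bar\X}+\cD$ pulls back to $K_\fA-\Phi$ on the graph. Therefore
\begin{equation}\label{eq:crepant}
A_{\fA_\X+\cD}(u)=\hat A(u)+u(\Phi).
\end{equation}
Each $E_i$ is invariant, because $\tau$ is a first integral. Taking $u=\ord_{E_i}$ and using Lemma \ref{lem:product}, we get
\begin{equation}\label{eq:D}
-\coeff_{E_i}\cD=b_i\bigl(A(v_i)+\varphi(v_i)\bigr)+(1-t)(b_i-1).
\end{equation}

\begin{proposition}\label{prop:lower}
Let $B=0$ and $\delta\in[0,1]$. Then
\[
\DF^{[t]}(\X)-\delta\JNA(\X)\ge\Ding^{[t]}(\X)-\delta\JNA(\X)\ge\inf_w\bigl(A(w)-S^\delta(w)\bigr),
\]
where $w$ runs over all valuations, including the trivial one.
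\end{proposition}

\begin{proof}
By \eqref{eq:phi}, \eqref{eq:crepant} and Lemma \ref{lem:product},
\[
\Ding^{[t]}(\X)=\inf_w\bigl(A(w)+\varphi(w)\bigr)-\ENA.
\]
The positive numbers $b_iE_i\cdot\bar\L^n/V$ have sum $1$, so \eqref{eq:D} gives the first inequality.

By \eqref{eq:phi}, $\lambda\le w(s)+m\varphi(w)$ for every nonzero $s\in\mathcal G^\lambda V_m$. Averaging over a basis adapted to $\mathcal G$ and letting $m\to\infty$ gives $\ENA\le S(w)+\varphi(w)$. Taking $\lambda$ maximal gives $\varphi(0)\le T(w)+\varphi(w)$. Thus
\[
\ENA+\delta\JNA=(1-\delta)\ENA+\delta\varphi(0)\le S^\delta(w)+\varphi(w),
\]
which gives the second inequality.
\end{proof}

Now let $v=0$, or let $v=k\ord_E$ with $E$ dreamy and $k\in\Z_{>0}$. The Rees algebra
\[
\bigoplus_{m\ge0}\bigoplus_{\lambda\in\Z}\tau^{-\lambda}\{s\in V_m:v(s)\ge\lambda\}
\]
is finitely generated. It is the subring $\{\tilde v\ge0\}$ of $\bigoplus_mV_m[\tau^{\pm1}]$, so it is normal, and $\tau$ generates the prime ideal $\{\tilde v>0\}$. Its $\Proj$ is therefore a normal test configuration $\X^v$, whose central fibre is integral with valuation $\tilde v$. For $v=0$ it is the trivial test configuration.

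In sufficiently divisible degrees, the filtration of $\X^v$ is that of $v$. So $\ENA=S(v)$, and the function $\varphi$ is
\[
\varphi_v(w)=\max_{C\in|L|_\Q}\bigl(v(C)-w(C)\bigr).
\]
In particular $\varphi_v(v)=0$ and $\varphi_v(0)=T(v)$, and $\cD=-A(v)\X^v_0$ by \eqref{eq:D}. For $B=0$ we conclude that
\begin{equation}\label{eq:beta}
\DF^{[t]}(\X^v)=\beta^{[t]}(v),\qquad \JNA(\X^v)=j(v).
\end{equation}

\begin{lemma}\label{lem:criterion}
Suppose that $\fA$ is klt and that $A(w)+\varphi_v(w)>A(v)$ for all valuations $w\ne v$. Then $\X^v$ is special for $\fA$. In particular, the trivial test configuration is special for every klt Fano $\fA$.
\end{lemma}

\begin{proof}
Let $u$ be a divisorial valuation over $\X^v$, with restriction $w$. By \eqref{eq:crepant},
\[
A_{\fA_{\X^v}}(u)=\hat A(u)+u(\Phi)-A(v)\,u(\tau).
\]
If $u(\tau)=0$, this equals $\hat A(u)$. It is positive by Lemma \ref{lem:product}, since either $A(w)>0$, or $w=0$ and \eqref{eq:gauss} fails. If $u(\tau)=1$, it is at least $A(w)+\varphi_v(w)-A(v)\ge0$. It can then vanish only if $u=\tilde w$ and $w=v$, that is, only if $u$ is the valuation of the central fibre. The last assertion holds because $\varphi_0=0$.
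\end{proof}

\section{From adjoint Fano foliated structures to log Fano pairs}\label{sec:pair}

On the left of \eqref{eq:class}, the foliation appears only through the class $-t\kappa$. We now represent $-\kappa$ by a divisor with mild singularities and controlled poles. A pair is \emph{sub-lc} if its log discrepancies are nonnegative; its boundary need not be effective.

\begin{lemma}\label{lem:key}
Let $f\colon(Y,D)\to(Z,\Sigma)$ be toroidal. Let $Q\ge0$ be supported on $D$, and suppose that
\[
P:=Q+t\kappa-(K_Y+D)
\]
is ample. Put $Q'=Q^v+\lfloor Q^h\rfloor$. Then there is a divisor $\Theta\sim_\Q-\kappa$ such that $(Y,D+\Theta)$ is sub-lc and $(1-t)\Theta+Q'\ge0$.
\end{lemma}

\begin{proof}
Let $H$ be very ample on $Z$. Choose $k\in\Z_{>0}$ such that $l:=k(1-t)$ is an integer and $P-\frac1k(\kappa+if^*H)$ is ample for $0\le i\le q$.

\smallskip\noindent\emph{Step 1: the fibre power.}
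The $k$-fold fibre product of $Y\setminus D$ over $Z$ is smooth. Let $U$ be its component containing the diagonal, and let $\bar W$ be the normalisation of the closure of $U$ in $Y^k$. Let $p_1,\dots,p_k$ be the projections to $Y$. Then $\bar D=\bar W\setminus U$ is the support of $\sum p_j^*D$. The divisor $p_j^*\kappa$ does not depend on $j$, and we call it $\kappa$ again.

Take toroidal coordinates on the $k$ factors, with the same $z_a$. They identify the fibre product locally with the subgroup of a torus defined by the monomial equations
\[
z_a(y^{(1)})=\dots=z_a(y^{(k)}),\qquad 1\le a\le q.
\]
This subgroup is a union of cosets of a subtorus. So $(\bar W,\bar D)$ is analytically locally a toric variety with its toric boundary, and in particular it is lc. Wedging the invariant relative volume forms of the $k$ factors with $\bigwedge_a d\log z_a$ gives an invariant volume form on each coset. Hence
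\[
K_{\bar W}+\bar D\sim\sum p_j^*(K_Y+D-\kappa)+\kappa .
\]
The coordinates defining $D^h$ do not occur in the equations, so they split off as an affine factor. Thus $\sum p_j^*D^h$ is reduced and shares no component with $\sum p_j^*D^v$. It follows that
\begin{equation}\label{eq:floor}
\Bigl\lfloor\sum p_j^*Q\Bigr\rfloor\le\sum p_j^*Q'\qquad\text{on }\bar W.
\end{equation}

\smallskip\noindent\emph{Step 2: global generation.}
Let $W\to\bar W$ be a projective log resolution which is an isomorphism over $U$. Let $D_W$ be the reduced preimage of $\bar D$, and let $g\colon W\to Z$ be the projection. On $W$, put $Q_W=\sum p_j^*Q$. By Step 1 and the definition of $P$,
\[
K_W+D_W\sim_\Q R+Q_W-l\kappa+\kappa-\sum p_j^*P,
\]
where $R\ge0$ is integral and exceptional over $\bar W$. Consider the integral divisor
\[
N=R+\lfloor Q_W\rfloor-l\kappa .
\]
For $0\le i\le q$ and small rational $\sigma>0$, we have
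\begin{align*}
N-ig^*H\sim_\Q K_W&+\Bigl(D_W-\{Q_W\}-\sigma\sum p_j^*D\Bigr)\\
&+\sum p_j^*\Bigl(P-\tfrac1k(\kappa+if^*H)+\sigma D\Bigr).
\end{align*}
The first bracket has snc support and coefficients in $(0,1)$. The last sum is the pullback of an ample divisor on $Y^k$, so it is nef and big. By Kawamata--Viehweg vanishing, the higher cohomology and the higher direct images of $\cO_W(N-ig^*H)$ vanish. Hence
\[
H^i\bigl(Z,g_*\cO_W(N)\otimes\cO_Z(-iH)\bigr)=0\qquad\text{for }i>0 .
\]
By Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Laz04}, $g_*\cO_W(N)$ is globally generated.

\smallskip\noindent\emph{Step 3: restriction to the diagonal.}
As $Y$ is normal, the diagonal lifts to a morphism $Y\to\bar W$. Its generic point lies in $U$ and maps to the generic point of $Z$, so it is not in the support of $N$. The sections of $N$, viewed as rational functions, therefore restrict to a finite-dimensional space $\Lambda\subset K(Y)$.

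By \eqref{eq:floor}, every nonzero section $h$ of $N$ satisfies $\dv(h)+\sum p_j^*Q'-l\kappa\ge0$ on $\bar W$. This divisor is $\Q$-Cartier, so we may pull it back to the diagonal. We obtain
\begin{equation}\label{eq:poles}
\dv(h)+kQ'-l\kappa\ge0\qquad\text{on $Y$, for all }0\ne h\in\Lambda .
\end{equation}
On the other hand, $R+\lfloor Q_W\rfloor\ge0$. So a local equation of $l(K_Z+\Sigma)$ is a local section of $g_*\cO_W(N)$. By Step 2, it is locally an $\cO_Z$-linear combination of global sections. Restricting this relation to the diagonal shows that $\Lambda\ne0$ and that
\begin{equation}\label{eq:zeros}
\min_{h\in\Lambda}w(h)\le l\,w(\kappa)\qquad\text{for every valuation }w.
\end{equation}

Take a general $h\in\Lambda$ and put $\Theta=\frac1l\dv(h)-\kappa$. Then \eqref{eq:poles} says that $(1-t)\Theta+Q'\ge0$. Pass to a log resolution of $(Y,D)$ on which the moving part of $\Lambda$ is free. By \eqref{eq:zeros}, the pullback of $\Theta$ is at most $\frac1lM$, where $M$ is a general member of that free system. By Bertini's theorem, $(Y,D+\Theta)$ is sub-lc.
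\end{proof}

\begin{definition}
Let $\fA$ be klt and Fano. A divisor $G=\sum g_iD_i$ on a toroidal model is \emph{admissible} if $\pi^*L-G$ is ample and $0<g_i\le A_\fA(D_i)$ for all $i$. It \emph{isolates} $D_1$ if $g_i=A_\fA(D_i)$ holds exactly for $i=1$.
\end{definition}

Admissible divisors exist on every toroidal model: take a small multiple of $G_0$.

\begin{proposition}\label{prop:pair}
Let $\fA$ be klt and Fano, and let $G$ be admissible. Then there is a klt pair $(X,\Delta)$ such that $K_X+\Delta\sim_\Q K_\fA$ and $A_{X,\Delta}\ge A^\flat$. Moreover, $A_{X,\Delta}(D_i)=A_\fA(D_i)$ whenever $g_i=A_\fA(D_i)$.
\end{proposition}

\begin{proof}
Put $a_i=A_\fA(D_i)$ and $Q=\sum(a_i-g_i)D_i$. By \eqref{eq:class},
\[
Q+t\kappa-(K_Y+D)\sim_\Q\pi^*L-G,
\]
which is ample. Take $\Theta$ from Lemma \ref{lem:key}, and set
\[
\Gamma=D+t\Theta-\sum a_iD_i,\qquad \Delta=\pi_*\Gamma .
\]
By \eqref{eq:class}, $K_Y+\Gamma\sim_\Q\pi^*K_\fA$. Hence $K_X+\Delta\sim_\Q K_\fA$ and $K_Y+\Gamma=\pi^*(K_X+\Delta)$.

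We check that $\Delta\ge0$. Away from $D$ we have $\Theta\ge0$, so it suffices to consider a non-exceptional component $D_i$.
\begin{itemize}
\item If $D_i$ is horizontal, then $a_i\le1$. As $g_i>0$, it does not occur in $Q'$. So $\coeff_{D_i}\Gamma\ge1-a_i\ge0$.
\item If $D_i$ is vertical, then $a_i\le1-t$, and hence $\coeff_{D_i}\Theta\ge-1$. So $\coeff_{D_i}\Gamma\ge1-t-a_i\ge0$.
\end{itemize}

Next,
\[
A_{X,\Delta}=A^\flat+tA_{Y,D+\Theta}\ge A^\flat.
\]
Since all $a_i>0$, the function $A^\flat$ is positive on divisorial valuations, so $(X,\Delta)$ is klt. Finally, suppose that $g_i=a_i$. Then $\coeff_{D_i}\Theta\ge0$ because $D_i$ does not occur in $Q'$, and $\coeff_{D_i}\Theta\le0$ because $(Y,D+\Theta)$ is sub-lc. So $A_{X,\Delta}(D_i)=a_i$.
\end{proof}

\section{Construction of $\F$-compatible special test configurations}\label{sec:special}

In this section $\fA$ is klt and Fano, and $A=A_\fA$. We first show that isolated divisors give special test configurations, and then that they detect instability.

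\begin{proposition}\label{prop:special}
Suppose that $G$ isolates $E=D_1$, and let $\Delta$ be as in Proposition \ref{prop:pair}. Then $E$ is dreamy. For every $k\in\Z_{>0}$, the test configuration $\X^{k\ord_E}$ is special both for $\fA$ and for the pair $(X,\Delta)$.
\end{proposition}

\begin{proof}
Put $v=\ord_E$ and $P=\pi^*L-G$. Choose $P'\in|P|_\Q$ such that $(Y,D+\frac1{1-t}P')$ is lc. Then $G+P'=\pi^*C$ for some $C\in|L|_\Q$, and
\[
w(C)\le A^\flat(w)\le A_{X,\Delta}(w)
\]
for all $w$, with equalities at $v$. For rational $c<1$ close to $1$, the pair $(X,\Delta+cC)$ is thus klt and log Fano, and $E$ has log discrepancy $(1-c)g_1<1$. By Theorem \ref{thm:BCHM}, $E$ is dreamy.

Fix a rational $\sigma\in(0,g_1)$ such that both divisors $P\mp\sigma E$ are ample. Given a valuation $w$, choose $P_\pm\in|P\mp\sigma E|_\Q$ with $w(P_\pm)=0$. The divisors $G\pm\sigma E+P_\pm$ are pullbacks of members of $|L|_\Q$, so
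\[
\varphi_v(w)\ge g_1-w(G)+\sigma\,|1-w(E)|.
\]
Therefore
\[
A^\flat(w)+\varphi_v(w)-g_1\ \ge\ (1-t)A_{Y,D}(w)+\sum_{i\ne1}\bigl(A(D_i)-g_i\bigr)w(D_i)+\sigma\,|1-w(E)|.
\]
Every term on the right is nonnegative. If all of them vanish, then $w$ is monomial with respect to $D$, with weight $1$ on $E$ and weight $0$ on the other components. This means that $w=v$.

Both $A$ and $A_{X,\Delta}$ are at least $A^\flat$, and both equal $g_1$ at $v$. So both satisfy the hypothesis of Lemma \ref{lem:criterion} for $v$. They also satisfy it for $kv$, since $\varphi_{kv}(kw)=k\varphi_v(w)$.
\end{proof}

\begin{proposition}\label{prop:isolate}
Let $\delta\in[0,1]$, and suppose that $A(F)<S^\delta(F)$ for some prime divisor $F$ over $X$. Then some admissible divisor on a toroidal model isolates a divisor $E$ with $A(E)<S^\delta(E)$.
\end{proposition}

\begin{proof}
Since $S^\delta$ is continuous and nondecreasing in $\delta$, we may decrease $\delta$ and assume that it is rational. Choose $\theta>1$ with $\theta A(F)<S^\delta(F)$. For $m$ large and divisible, take an $m$-basis type divisor $C_m$ with $\ord_F(C_m)=S_m(F)$. Take $C'\in|L|_\Q$ with $\ord_F(C')$ close to $T(F)$. By Theorem \ref{thm:BJ}, the divisor $C=(1-\delta)C_m+\delta C'\in|L|_\Q$ satisfies
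\[
\ord_F(C)>\theta A(F),\qquad w(C)<\theta S^\delta(w)\quad\text{for all divisorial }w.
\]

Take a toroidal model on which $D$ contains $F$ and the support of $\pi^*C$. Consider the divisors $G'=\sum\gamma_iD_i$ with all $\gamma_i>0$ and $\pi^*L-G'$ ample. They form an open set, which contains $(1-\sigma)\pi^*C+\sigma G_0$ for $0<\sigma\le1$. So we can choose such a $G'$ close to $\pi^*C$, with
\[
\coeff_FG'>\theta A(F),\qquad \gamma_i<\theta S^\delta(D_i)\quad\text{for all }i,
\]
and with the positive numbers $A(D_i)/\gamma_i$ pairwise distinct. Let $c$ be the least of these numbers, attained at $E=D_1$, say. Then $c<1/\theta<1$. The divisor
\[
\pi^*L-cG'=(1-c)\pi^*L+c(\pi^*L-G')
\]
is ample, so $cG'$ is admissible and isolates $E$. Finally, $A(E)=c\gamma_1<c\theta S^\delta(E)<S^\delta(E)$.
\end{proof}

\section{Reduction to $\F$-compatible special test configurations}\label{sec:reduction}

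Let $(X,\F,t)$ and $\delta$ be as in Theorem \ref{thm:main}, and write $A=A^{[t]}_{X,\F}$.

\begin{proposition}\label{prop:final}
The trivial test configuration is special. If some prime divisor over $X$ satisfies $\beta^{[t]}<\delta j$, then so does a dreamy divisor $E$ for which every $\X^{k\ord_E}$ is special. If $(X,\F,t)$ is klt, all these test configurations are also $t$-special.
\end{proposition}

\begin{proof}
In the klt case, this follows from Lemma \ref{lem:criterion} and Propositions \ref{prop:pair}, \ref{prop:special} and \ref{prop:isolate}.

In the lc case, choose a klt pair $(X,\Delta_0)$. After adding a general ample divisor, we may assume that $K_X+\Delta_0\sim_\Q bL$ with $b>0$. For small rational $\sigma>0$, put $\fA=(X,\F,\sigma\Delta_0,(1-\sigma)t)$. Then
\[
A_\fA=(1-\sigma)A+\sigma A_{X,\Delta_0},\qquad -K_\fA\sim_\Q\rho L,\qquad \rho:=1-\sigma-b\sigma .
\]
So $\fA$ is klt and Fano. Replacing $L$ by $\rho L$ multiplies $S^\delta$ by $\rho$ and does not change the varieties $\X^v$. If $A(F)<S^\delta(F)$, then $A_\fA(F)<\rho S^\delta(F)$ for small $\sigma$. The same results, applied to $\fA$, give the required special test configurations, and the divisor $E$ satisfies
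\[
(1-\sigma)A(E)\le A_\fA(E)<\rho S^\delta(E)\le(1-\sigma)S^\delta(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second inequality is part of Proposition \ref{prop:lower}. Put $d=\Ding^{[t]}(\X)-\delta\JNA(\X)$. If $d\ge0$, take $\Xs$ to be trivial. If $d<0$, then Proposition \ref{prop:lower} gives a divisor with $\beta^{[t]}<\delta j$. Take $E$ from Proposition \ref{prop:final} and put $\Xs=\X^{k\ord_E}$. By \eqref{eq:beta},
\[
\DF^{[t]}(\Xs)-\delta\JNA(\Xs)=k\bigl(\beta^{[t]}(E)-\delta j(E)\bigr),
\]
which is at most $d$ for $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Proposition \ref{prop:lower} gives $(3)\Rightarrow(2)\Rightarrow(1)$. Condition (1) implies (5) trivially, and it implies (4) by \eqref{eq:beta}. If (3) fails, then both (4) and (5) fail, by Proposition \ref{prop:final} and \eqref{eq:beta}.
\end{proof}

\end{document}
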